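\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\fh}{f_{\mathrm{hom}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title[The local/nonlocal dichotomy for thin films]{A short proof of the local/nonlocal dichotomy\\ for heterogeneous thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreisbeck and Kr\"omer studied convex energies of period $\delta$ on a film of thickness $\eps$, under a constant-rank differential constraint. For $\delta=\eps^\alpha$ they showed that the $\Gamma$-limit is given by the usual cell formula if $\alpha>1$, and can be nonlocal if $\alpha\le1$. We give short, self-contained proofs of both theorems. The proofs use no multiplier theorem, negative Sobolev norms, multiscale convergence or Young measures, and no earlier result on homogenization or dimension reduction. They also identify the local limit under the constant-rank condition alone, for every bounded open cross-section.
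\end{abstract}

\maketitle

\section{Setting and results}

\subsection*{Setting}
Let $d\ge2$ and $1<p<\infty$. Let $\omega\subset\R^{d-1}$ be nonempty, bounded and open, and put $\Omega=\omega\times(0,1)$, $Q=(0,1)^d$ and $X=L^p(\Omega;\R^m)$. We write $x=(x',x_d)$, and ``periodic'' means $\Z^d$-periodic. Given matrices $A_1,\dots,A_d\in\R^{l\times m}$, set
\[
A(\eta)=\sum_{k=1}^d\eta_kA_k,\qquad
\nabla_\eps=(\nabla',\eps^{-1}\partial_d),\qquad
\U_\eps=\{u\in X: A(\nabla_\eps)u=0\text{ in }\Omega\}.
\]
Differential equations are meant in the sense of distributions. We always assume the constant-rank condition
\begin{equation}\tag{A1}
\rank A(\eta)=r\quad\text{for all }\eta\in\R^d\setminus\{0\}.
\end{equation}
We call $f:\R^d\times\R^m\to[0,\infty)$ \emph{admissible} if $f(y,\xi)$ is measurable and periodic in $y$, convex in $\xi$ for a.e.\ $y$, and
\[
c|\xi|^p-C\le f(y,\xi)\le C(1+|\xi|^p)
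\]
for some $c,C>0$. These are hypotheses (H0) and (H2)--(H5) of \cite{KK}. The remaining hypothesis (H1) says that $\partial_\xi f$ exists and is a Carath\'eodory function.

For thicknesses $\eps_j>0$ and periods $\delta_j>0$ define
\[
Y_j(x)=\Bigl(\frac{x'}{\delta_j},\frac{\eps_jx_d}{\delta_j}\Bigr),\qquad
E_j(u;D)=\int_D f(Y_j(x),u(x))\,dx,\qquad E_j(u)=E_j(u;\Omega).
\]
The rescaled energy of the film is $F_j=E_j$ on $\U_{\eps_j}$ and $F_j=+\infty$ elsewhere in $X$. We say that $F_j$ \emph{$\Gamma$-converges} to $F$ if $\liminf F_j(u_j)\ge F(u)$ whenever $u_j\wto u$ in $X$, and if every $u\in X$ is the weak limit of some sequence with $F_j(u_j)\to F(u)$.

Let $\V$ be the space of periodic $v\in L^p_{\rm loc}(\R^d;\R^m)$ with $A(\nabla)v=0$ and $\int_Qv=0$, normed by $L^p(Q)$. The cell formula is
\[
\fh(\xi)=\inf_{v\in\V}\int_Qf(y,\xi+v(y))\,dy .
\]

The limit constraint in \cite{KK} is described as follows. After row operations one may assume:
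\begin{itemize}
\item[(A2)] the first $r$ rows of $A_d$ are linearly independent and the others vanish.
\end{itemize}
Let $\A'=\sum_{k<d}A_k\partial_k$, let $\A'_-$ consist of its last $l-r$ rows, and put
\[
\A_0u=(A_d\partial_du,\ \A'_-u),\qquad \U_0=\{u\in X:\A_0u=0\text{ in }\Omega\}.
\]
Two further conditions appear in \cite{KK}:
\begin{itemize}
\item[(A3)] the restrictions to $\Omega$ of periodic $L^p_{\rm loc}$ solutions of $\A_0u=0$ are dense in $\U_0$;
\item[(A4)] $A_iA_d^\dagger A_k=-A_kA_d^\dagger A_i$ for all $i,k<d$, where $\dagger$ is the Moore--Penrose inverse.
\end{itemize}

In the \emph{gradient case}, $\R^m=\R^{n\times d}$, $A(\nabla)$ is the row-wise curl, and $\omega$ is a simply connected Lipschitz domain. Then $\ker A(\eta)=\R^n\otimes\eta$, the space $\V$ consists of the gradients of periodic $W^{1,p}_{\rm loc}$ maps, and
\begin{align*}
\U_\eps&=\{\nabla_\eps v:v\in W^{1,p}(\Omega;\R^n)\},\\
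\U_0&=\{(\nabla'v\,|\,b):v\in W^{1,p}(\omega;\R^n),\ b\in L^p(\Omega;\R^n)\}.
\end{align*}

\subsection*{The theorems}
With distance measured in $X$, let
\[
\U_*=\{u\in X:\dist(u,\U_\eps)\to0\text{ as }\eps\to0\}.
\]
This is a closed linear subspace of $X$, so it is weakly closed.

\begin{theorem}[Fine heterogeneity]\label{thm:local}
Assume {\rm(A1)}, let $f$ be admissible, and let $\eps_j\to0$ and $\delta_j/\eps_j\to0$.
\begin{itemize}
\item[(i)] $F_j$ $\Gamma$-converges to
\[
F(u)=\begin{cases}\int_\Omega\fh(u)\,dx&\text{if }u\in\U_*,\\ +\infty&\text{otherwise.}\end{cases}
\]
\item[(ii)] With the normalization {\rm(A2)}, $\U_*\subset\U_0$. Equality holds under {\rm(A3)} and {\rm(A4)}. It also holds in the gradient case.
\end{itemize}
\end{theorem}

For open $D\subset\Omega$ put
\[
F^-(u;D)=\inf\bigl\{\liminf_j E_j(u_j;D):u_j\in\U_{\eps_j},\ u_j\wto u\text{ in }X\bigr\},
\]
and let $D_-=\omega\times(0,\frac12)$ and $D_+=\omega\times(\frac12,1)$.

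\begin{theorem}[Coarse heterogeneity]\label{thm:nonlocal}
Assume {\rm(A1)}, and that $\ker A(\eta)$ is not the same for all $\eta\ne0$. There are an admissible $f$, independent of $y_d$ and satisfying {\rm(H1)}, and a field $u_0\in\bigcap_{\eps>0}\U_\eps$ with the following property. Whenever $\delta_j\to0$ and $\sup_j\eps_j/\delta_j<\infty$,
\begin{equation}\label{eq:nonadd}
F^-(u_0;D_-)=F^-(u_0;D_+)=0<F^-(u_0;\Omega)<\infty .
\end{equation}
Thus $F^-(u_0;\cdot)$ is not additive. Moreover $F^-(\cdot\,;\Omega)$ is nonlocal: there is no $g\ge0$ such that $F^-(u;\Omega)=\int_\Omega g(x,u(x))\,dx$ whenever the left side is finite.
\end{theorem}

For $\delta_j=\eps_j^\alpha$ these give the two main results of Kreisbeck and Kr\"omer. Theorem~\ref{thm:local} gives \cite[Theorems 1.3 and 3.2]{KK}, where $\alpha>1$; see Remark~\ref{rem:hyp} on the hypotheses. Theorem~\ref{thm:nonlocal} gives \cite[Theorems 1.4 and 3.4]{KK}, where $0<\alpha\le1$. (In their Theorem~1.4, weak convergence is required only on $D$. This changes nothing for $D=\Omega$ and can only lower the values on $D_\pm$, so \eqref{eq:nonadd} still holds.) All references to \cite{KK} are to the arXiv version.

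\begin{remark}\label{rem:hyp}
The statement of \cite[Theorem 3.2]{KK} asserts that the limit has domain $\U_0$, and lists only (A1) and (A2). Its proof also uses (A3) and (A4); see \cite[Proposition~5.12]{KK}. Some such assumption is necessary. Take $d=m=2$ and
\[
A(\nabla)u=(\partial_2u_1+\partial_1u_2,\ \partial_2u_2,\ \partial_1u_1).
\]
Then (A1) and (A2) hold with $r=2$, and $(0,x_1^2)\in\U_0$. But every $u\in\U_\eps$ satisfies $\partial_1^2u_2=-\eps^{-1}\partial_2\partial_1u_1=0$, and the equation $\partial_1^2u_2=0$ passes to weak limits. So the $\Gamma$-limit is infinite at $(0,x_1^2)$.

By Theorem~\ref{thm:local}(i), the conclusion of \cite[Theorem 3.2]{KK} holds exactly when $\U_*=\U_0$. We therefore obtain it under (A1)--(A4), and in every other case in which it is true.
\end{remark}

\subsection*{Earlier work}
Homogenization under constant-rank constraints is due to Braides, Fonseca and Leoni \cite{BFL} and Fonseca and Kr\"omer \cite{FK}, building on Fonseca and M\"uller \cite{FM}; see \cite{DFF} for a recent nonperiodic theory. Thin-film limits under such constraints are due to Kreisbeck and Rindler \cite{KR}. For the combined problem, the only proofs I know are those of \cite{KK}.

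There, the upper bound uses two localization lemmas in $W^{-1,p}$, followed by projections onto $\ker A(\nabla_\eps)$ that are bounded uniformly in $\eps$ by Fourier multiplier theory. It treats separately the case $\eps^{-\alpha}\notin\mathbb N$, and takes the approximation of $\U_0$ from \cite{KR}. The lower bound uses compactness and semicontinuity theorems for three-scale convergence. The nonlocal example uses symmetrization, rescaling of $W^{-1,q}$ norms and Young measures.

\subsection*{What is new}
The main contribution is the proof, which has four steps.
\begin{enumerate}
\item Each Fourier mode of a corrector is cut off by a formula that satisfies the constraint exactly. The error is $O(\delta/\eps)$, and nothing has to be projected (Section~\ref{sec:upper}).
\item The lower bound is Jensen's inequality on one period cell (Section~\ref{sec:lower}).
\item Averaging across the film shows that every weak limit of constrained fields is also a strong limit of such fields (Section~\ref{sec:domain}).
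\item Nonlocality follows from one test function (Section~\ref{sec:nonlocal}).
\end{enumerate}
As a by-product, Theorem~\ref{thm:local}(i) needs none of (A3), (A4), (H1) or regularity of $\omega$, and neither theorem is restricted to power laws.

Several ideas are borrowed. Lemma~\ref{lem:poly}, which we reprove, and the use of a potential to cut off periodic fields are due to Rai\c{t}\u{a} \cite{R}. Potentials are applied to another homogenization problem in \cite{DKP}. Averaging translates is a classical device in convex homogenization \cite[Lemma~4.1]{M}, and oscillating test functions go back to Murat and Tartar. Formula \eqref{eq:bend} is a version of the bending construction of \cite{KR}. The example keeps the mechanism of \cite{KK}: two laminates that are compatible on average but not microscopically.

\section{The upper bound}\label{sec:upper}

In this section and the next, $f$ is admissible and we assume only that
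\[
0<\eps_j\le1,\qquad \delta_j/\eps_j\to0 .
\]
We use three standard facts. First, the period cell $Y_j^{-1}(Q)$ has diameter $O(\delta_j/\eps_j)$. Testing on boxes therefore gives
\begin{equation}\label{eq:mean}
g(Y_j)\overset{*}{\wto}\int_Qg\quad\text{in }L^\infty(\Omega)\qquad\text{for every bounded measurable periodic }g.
\end{equation}
Second, convexity and $p$-growth give
\begin{equation}\label{eq:lip}
|f(y,\xi)-f(y,\zeta)|\le C(1+|\xi|+|\zeta|)^{p-1}|\xi-\zeta|.
\end{equation}
By H\"older's inequality, $E_j$ is then Lipschitz on bounded subsets of $X$, uniformly in $j$. Third, $\fh$ is convex, being the infimum over $v$ of a function convex in $(\xi,v)$. It satisfies $0\le\fh(\xi)\le C(1+|\xi|^p)$, and hence is continuous.

\begin{lemma}\label{lem:poly}
Let $k\in\R^d\setminus\{0\}$ and $a\in\C^m$ satisfy $A(k)a=0$. There is a $\C^m$-valued homogeneous polynomial $P$ of degree $2r$ with $A(\eta)P(\eta)\equiv0$ and $P(k)=a$. It is real if $a$ is real.
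\end{lemma}

\begin{proof}
Let $M(\eta)=A(\eta)^TA(\eta)$. By (A1), $\det(tI-M(\eta))=t^{m-r}q_\eta(t)$, where the coefficient of $t^{r-i}$ in $q_\eta$ is a homogeneous polynomial of degree $2i$ in $\eta$. For $\eta\ne0$, the roots of $q_\eta$ are exactly the nonzero eigenvalues of the symmetric matrix $M(\eta)$. So $q_\eta(0)\neq0$, and $q_\eta(M(\eta))$ is $q_\eta(0)$ times the orthogonal projection onto $\ker A(\eta)$. Take $P(\eta)=q_\eta(M(\eta))\,a/q_k(0)$.
\end{proof}

In particular, $A(\nabla_\eps)P(\nabla_\eps)\psi=0$ for every smooth scalar function $\psi$ and every $\eps>0$.

\begin{lemma}\label{lem:cut}
If $v\in\V$ is a trigonometric polynomial and $D\subset\Omega$ is measurable, then
\[
\dist\bigl(1_D\,v(Y_j),\ \U_{\eps_j}\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Since $v$ is bounded and $C_c^\infty(\Omega)$ is dense in $L^p(\Omega)$, we may replace $1_D$ by a real function $\varphi\in C_c^\infty(\Omega)$. By linearity we may take $v(y)=\operatorname{Re}(a\,e^{2\pi\ii k\cdot y})$ with $k\in\Z^d\setminus\{0\}$ and $A(k)a=0$. Let $P$ be as in Lemma~\ref{lem:poly}, and put $\Lambda_j=(2\pi\ii)^{-1}\delta_j\nabla_{\eps_j}$. The coefficients of $\Lambda_j$ are $O(\delta_j/\eps_j)$, so the product rule gives
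\[
P(\Lambda_j)\bigl[e^{2\pi\ii k\cdot Y_j}\varphi\bigr]
=e^{2\pi\ii k\cdot Y_j}\,P(k+\Lambda_j)\varphi
=e^{2\pi\ii k\cdot Y_j}\,a\varphi+O(\delta_j/\eps_j)
\]
uniformly on $\Omega$. The real part of the left side belongs to $\U_{\eps_j}$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\dist(u,\U_{\eps_j})\to0$, there are $u_j\in\U_{\eps_j}$ with $u_j\wto u$ and $E_j(u_j)\to\int_\Omega\fh(u)$.
\end{proposition}

\begin{proof}
Fej\'er means preserve $\V$, so there is a sequence of trigonometric polynomials $v_1,v_2,\ldots\in\V$ that is dense in $\V$. Put $g_n(\xi)=\int_Qf(y,\xi+v_n(y))\,dy$. By \eqref{eq:lip}, $\fh=\inf_ng_n$.

Fix $N$. Partition $\Omega$ into measurable sets $D_1,\dots,D_N$ such that $g_n(u)=\min_{i\le N}g_i(u)$ on $D_n$, and set
\[
z_j=\sum_{n\le N}1_{D_n}\,v_n(Y_j).
\]
These fields are uniformly bounded, and $z_j\wto0$ by \eqref{eq:mean}. For every $s\in X$,
\[
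E_j(s+z_j)\to\sum_{n\le N}\int_{D_n}g_n(s)\,dx .
\]
Indeed, this follows from \eqref{eq:mean} if $s$ is a simple function, and then from \eqref{eq:lip} by density.

By Lemma~\ref{lem:cut} and the assumption on $u$, there are $u_j^N\in\U_{\eps_j}$ with $\|u_j^N-u-z_j\|_p\to0$. Taking $s=u$ and using \eqref{eq:lip} again, we get
\[
u_j^N\wto u,\qquad E_j(u_j^N)\to\int_\Omega\min_{n\le N}g_n(u)\,dx\qquad(j\to\infty).
\]
The last integral tends to $\int_\Omega\fh(u)$ as $N\to\infty$, by dominated convergence.

Now put $u_j=u_j^{N(j)}$, where $N(j)\to\infty$ so slowly that $E_j(u_j)\to\int_\Omega\fh(u)$ and $\int_\Omega(u_j-u)\cdot\psi\to0$ for all $\psi$ in a countable dense subset of the dual of $X$. The sequence $(u_j)$ is bounded by coercivity, so $u_j\wto u$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $u_j\in\U_{\eps_j}$ and $u_j\wto u$, then $\liminf_jE_j(u_j)\ge\int_\Omega\fh(u)$.
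\end{proposition}

\begin{proof}
It suffices to show, for $\varphi\in C_c^\infty(\Omega)$ with $\varphi\ge0$ and $\int\varphi=1$, that
\begin{equation}\label{eq:jensen}
\fh\Bigl(\int_\Omega\varphi u\Bigr)\le\liminf_j\int_\Omega\varphi\,f(Y_j,u_j).
\end{equation}
Indeed, let $\kappa_\tau$ be a standard mollifier of radius $\tau$ and let $\Omega^\tau=\{z\in\Omega:\dist(z,\partial\Omega)>\tau\}$. Apply \eqref{eq:jensen} to $\varphi=\kappa_\tau(z-\cdot)$ and integrate over $z\in\Omega^\tau$. Fatou's lemma and Fubini's theorem give $\int_{\Omega^\tau}\fh(\kappa_\tau*u)\le\liminf_jE_j(u_j)$. Then let $\tau\to0$ and use Fatou's lemma again.

To prove \eqref{eq:jensen}, pass to a subsequence along which its right side is a limit. This limit is finite, since $(u_j)$ is bounded in $X$. For integrable $g$ with compact support, define the periodic function
\[
\Pi_jg(y)=\frac1{\det Y_j}\sum_{k\in\Z^d}g\bigl(Y_j^{-1}(y+k)\bigr).
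\]
For bounded periodic $\psi$, a change of variables gives
\begin{equation}\label{eq:fold}
\int_Q\psi\,\Pi_jg\,dy=\int_{\R^d}\psi(Y_j)\,g\,dx .
\end{equation}

The function $\rho_j=\Pi_j\varphi$ is a Riemann sum for $\int\varphi$ with mesh $O(\delta_j/\eps_j)$, so $\rho_j\to1$ uniformly. For large $j$ put $w_j=\Pi_j(\varphi u_j)/\rho_j$. Then $w_j(y)$ is a convex combination of values of $u_j$ at points $x$ with $Y_j(x)\in y+\Z^d$. By convexity and periodicity of $f$,
\[
\rho_j(y)f(y,w_j(y))\le\Pi_j\bigl[\varphi f(Y_j,u_j)\bigr](y)\quad\text{for a.e.\ }y.
\]
Integrating over $Q$ yields
\begin{equation}\label{eq:cell}
(\min\rho_j)\int_Qf(y,w_j)\,dy\le\int_\Omega\varphi\,f(Y_j,u_j)\,dx .
\end{equation}
By coercivity, a subsequence of $w_j$ converges weakly in $L^p(Q;\R^m)$ to a periodic field $w$. Then also $\Pi_j(\varphi u_j)=\rho_jw_j\wto w$, and \eqref{eq:fold} gives $\int_Qw=\xi$, where $\xi=\int_\Omega\varphi u$.

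Let $\psi:\R^d\to\R^l$ be smooth and periodic. Testing $A(\nabla_{\eps_j})u_j=0$ with $\delta_j\varphi\,\psi(Y_j)$ gives
\[
\int_\Omega\varphi u_j\cdot\bigl(A(\nabla)^T\psi\bigr)(Y_j)\,dx=O(\delta_j/\eps_j).
\]
By \eqref{eq:fold}, the left side tends to $\int_Qw\cdot A(\nabla)^T\psi$. Hence $A(\nabla)w=0$, and so $w-\xi\in\V$. The functional $w\mapsto\int_Qf(y,w)$ is convex and continuous, hence weakly lower semicontinuous. Therefore
\[
\fh(\xi)\le\int_Qf(y,w)\,dy\le\liminf_j\int_Qf(y,w_j)\,dy .
\]
Together with \eqref{eq:cell}, this proves \eqref{eq:jensen}.
\end{proof}

\section{The limit constraint, and the proof of Theorem~\ref{thm:local}}\label{sec:domain}

\begin{lemma}\label{lem:domain}
If $\eps_j\to0$, $u_j\in\U_{\eps_j}$ and $u_j\wto u$, then $A_d\partial_du=0$ and $u\in\U_*$.
\end{lemma}

\begin{proof}
For $w\in X$ write $\overline w(x)=\int_0^1w(x',t)\,dt$. We first show that $\U_*$ contains two kinds of fields.

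(a) \emph{Every $w\in X$ with $A_dw=0$ lies in $\U_*$.} Polynomials are dense in $L^p(\Omega)$, and each is of the form $\partial_d^{2r}\psi$ for a polynomial $\psi$. So it suffices to treat $w=a\,\partial_d^{2r}\psi$ with $a\in\ker A_d$. Take $P$ from Lemma~\ref{lem:poly} with $k=e_d$. Then $P(\eps\nabla',\partial_d)\psi=\eps^{2r}P(\nabla_\eps)\psi$ belongs to $\U_\eps$. As $\eps\to0$, it converges uniformly on $\Omega$ to $P(0,\partial_d)\psi=w$.

(b) \emph{If $w\in\U_h$ for some $h>0$, then $\overline w\in\U_*$.} For $\theta=\eps/h<1$ put
\[
z_\eps(x)=\int_0^{1-\theta}w(x',t+\theta x_d)\,dt .
\]
For each $t$ the integrand belongs to $\U_\eps$ by the chain rule, so $z_\eps\in\U_\eps$. The difference $\overline w(x)-z_\eps(x)$ is the integral of $w(x',\cdot)$ over a set of length $\theta$. By H\"older's inequality, $\|\overline w-z_\eps\|_p\le\theta^{1-1/p}\|w\|_p\to0$ as $\eps\to0$.

Now pass to the limit in $A_d\partial_du_j=-\eps_j\A'u_j$ to get $A_d\partial_du=0$. Thus $A_d(u-\overline u)=0$, and $u-\overline u\in\U_*$ by (a). By (b), each $\overline{u_j}$ lies in $\U_*$, and hence so does their weak limit $\overline u$.
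\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i) We may assume $\eps_j\le1$. If $u\in\U_*$, apply Propositions~\ref{prop:upper} and~\ref{prop:lower}, the latter to the subsequence on which $F_j(u_j)$ is finite. If $u\notin\U_*$ and $u_j\wto u$, then Lemma~\ref{lem:domain} shows that $F_j(u_j)=+\infty$ for all large $j$.

(ii) By (A2), every field in $\U_\eps$ satisfies $\A'_-u=0$. This equation passes to limits, so Lemma~\ref{lem:domain} gives $\U_*\subset\U_0$.

Assume (A3) and (A4). By (A3) and mollification, it suffices to show that $u\in\U_*$ for every smooth solution $u$ of $\A_0u=0$ on $\R^d$. Put
\begin{equation}\label{eq:bend}
u_\eps(x)=u(x)-\eps\int_0^{x_d}A_d^\dagger\A'u(x',t)\,dt .
\end{equation}
Then $u_\eps\to u$ in $X$. Since $A_d\partial_du=0$,
\[
A(\nabla_\eps)u_\eps=(I-A_dA_d^\dagger)\A'u-\eps\int_0^{x_d}\A'A_d^\dagger\A'u\,dt .
\]
The first term vanishes, because $I-A_dA_d^\dagger$ is the projection onto the last $l-r$ coordinates and $\A'_-u=0$. The second vanishes, because $\A'A_d^\dagger\A'=\sum_{i,k<d}A_iA_d^\dagger A_k\,\partial_i\partial_k=0$ by (A4). So $u_\eps\in\U_\eps$ and $u\in\U_*$.

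In the gradient case, let $v\in W^{1,p}(\omega;\R^n)$ and $b\in C_c^\infty(\Omega;\R^n)$. Then
\[
\nabla_\eps\Bigl(v(x')+\eps\int_0^{x_d}b(x',t)\,dt\Bigr)\to(\nabla'v\,|\,b)\quad\text{in }X,
\]
and these limits are dense in $\U_0$.
\end{proof}

\begin{remark}
The iterated limit in \cite[Theorem 3.1]{KK} follows too. With $\eps_j=\eps$ fixed, Propositions~\ref{prop:upper} and~\ref{prop:lower} show that the $\Gamma$-limit as $\delta\to0$ is $\int_\Omega\fh(u)$ restricted to $\U_\eps$. This integral is convex and continuous on $X$. By Lemma~\ref{lem:domain} and the definition of $\U_*$, its restrictions to $\U_\eps$ then $\Gamma$-converge to $F$ as $\eps\to0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:nonlocal}}\label{sec:nonlocal}

\subsection*{The integrand}
All the kernels $\ker A(\eta)$, $\eta\neq0$, have the same dimension. If $\ker A_k=\ker A_d$ for every $k$, this space would be contained in every $\ker A(\eta)$, hence equal to it, contrary to the hypothesis. So, after relabelling $x_1,\dots,x_{d-1}$, there are $a,b\in\R^m$ with
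\[
A_1a=0,\qquad \lambda:=A_da\ne0,\qquad A_db=0,\qquad b\ne0 .
\]
The vectors $a$ and $b$ are linearly independent. Define
\[
S(y)=\{t\,(b+a\sin2\pi y_1):0\le t\le1\},\qquad f(y,\xi)=\dist(\xi,S(y))^p .
\]
The segments $S(y)$ are convex and uniformly bounded, so $f$ is admissible. The point $\pi_y(\xi)$ of $S(y)$ nearest to $\xi$ is continuous in $(y,\xi)$. Hence so is
\[
\partial_\xi f(y,\xi)=p\,|\xi-\pi_y(\xi)|^{p-2}(\xi-\pi_y(\xi)),
\]
which is to be read as $0$ for $\xi\in S(y)$. Thus (H1) holds.

Put $\chi=1_{D_+}$, $u_0=\chi b$ and $s_j(x)=\sin(2\pi x_1/\delta_j)$. The fields $b$, $u_0$ and $s_ja$ belong to every $\U_\eps$, and $s_j\wto0$. The sequence $u_j=u_0$ has bounded energy on $\Omega$ and zero energy on $D_-$. The sequence $u_0+s_ja$ has zero energy on $D_+$. The sequences $0$ and $b+s_ja$ have zero energy on $\Omega$. Therefore $F^-(u_0;\Omega)<\infty$ and
\begin{equation}\label{eq:zero}
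F^-(u_0;D_-)=F^-(u_0;D_+)=F^-(0;\Omega)=F^-(b;\Omega)=0 .
\end{equation}

\subsection*{Small energy determines the field}
Let $u_j\in\U_{\eps_j}$ with $u_j\wto u_0$. The constants $C$ below depend neither on $j$ nor on the sequence $(u_j)$. Projecting onto the segments, write
\[
u_j=t_j\,(b+s_ja)+R_j,\qquad 0\le t_j(x)\le1,\qquad \|R_j\|_p^p=E_j(u_j).
\]
Choose a linear form $\ell$ on $\R^m$ with $\ell(a)=0$ and $\ell(b)=1$. Since $\chi$ takes only the values $0$ and $1$,
\[
|\chi-t_j|=(2\chi-1)(\chi-t_j)=(2\chi-1)\,\ell(u_0-u_j+R_j).
\]
Integrating and using $u_j\wto u_0$, we get $\|\chi-t_j\|_1\le C\|R_j\|_p+o(1)$. So the field $w_j=\chi\,(b+s_ja)$ satisfies
\begin{equation}\label{eq:close}
\|u_j-w_j\|_1\le C\,E_j(u_j)^{1/p}+o(1).
\end{equation}

\subsection*{That field violates the constraint}
Fix $\varphi\in C_c^\infty(\Omega)$ with
\[
\int_\Omega\chi\,\partial_d\varphi\,dx=-\int_\omega\varphi(x',\tfrac12)\,dx'=1 .
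\]
Testing the constraint with $\eps_j\varphi s_j\lambda$ gives $\int_\Omega u_j\cdot G_j=0$, where
\[
G_j=A(\nabla_{\eps_j})^T(\eps_j\varphi s_j\lambda)
=s_j\,\partial_d\varphi\,A_d^T\lambda+\frac{2\pi\eps_j}{\delta_j}\,\varphi\cos\Bigl(\frac{2\pi x_1}{\delta_j}\Bigr)A_1^T\lambda+O(\eps_j).
\]
Since $\eps_j/\delta_j$ is bounded, $\eps_j\to0$ and $\|G_j\|_\infty\le C$. Using $A_db=0$, $A_da=\lambda$ and $A_1a=0$, we find
\[
\int_\Omega w_j\cdot G_j
=|\lambda|^2\int_\Omega\chi s_j^2\,\partial_d\varphi
+\frac{2\pi\eps_j}{\delta_j}\,(A_1b\cdot\lambda)\int_\Omega\chi\varphi\cos\Bigl(\frac{2\pi x_1}{\delta_j}\Bigr)+O(\eps_j).
\]
By the Riemann--Lebesgue lemma, this tends to $|\lambda|^2/2$. With \eqref{eq:close} we obtain
\[
\frac{|\lambda|^2}2=\lim_j\int_\Omega(w_j-u_j)\cdot G_j\le C\liminf_jE_j(u_j)^{1/p}.
\]
Taking the infimum over $(u_j)$ gives $F^-(u_0;\Omega)>0$, which completes the proof of \eqref{eq:nonadd}.

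Finally, suppose that $F^-(\cdot\,;\Omega)$ had a density $g\ge0$. By \eqref{eq:zero}, $g(x,0)=g(x,b)=0$ for a.e.\ $x$. The field $u_0$ takes only the values $0$ and $b$, and $F^-(u_0;\Omega)$ is finite. So $F^-(u_0;\Omega)=\int_\Omega g(x,u_0)\,dx=0$, a contradiction. \qed

\begin{thebibliography}{9}

\bibitem{BFL} A.~Braides, I.~Fonseca and G.~Leoni, \emph{$\A$-quasiconvexity: relaxation and homogenization}, ESAIM Control Optim. Calc. Var. \textbf{5} (2000), 539--577.

\bibitem{DFF} G.~Dal Maso, R.~Ferreira and I.~Fonseca, \emph{$\Gamma$-convergence and stochastic homogenization for functionals in the $\A$-free setting}, arXiv:2509.00726.

\bibitem{DKP} E.~Davoli, M.~Kru\v{z}\'{\i}k and V.~Pagliari, \emph{Homogenization of high-contrast composites under differential constraints}, Adv. Calc. Var. \textbf{17} (2024), 277--318.

\bibitem{FK} I.~Fonseca and S.~Kr\"omer, \emph{Multiple integrals under differential constraints: two-scale convergence and homogenization}, Indiana Univ. Math. J. \textbf{59} (2010), 427--457.

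\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{$\A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. \textbf{30} (1999), 1355--1390.

\bibitem{KK} C.~Kreisbeck and S.~Kr\"omer, \emph{Heterogeneous thin films: combining homogenization and dimension reduction with directors}, SIAM J. Math. Anal. \textbf{48} (2016), 785--820; arXiv:1502.07139.

\bibitem{KR} C.~Kreisbeck and F.~Rindler, \emph{Thin-film limits of functionals on $\A$-free vector fields}, Indiana Univ. Math. J. \textbf{64} (2015), 1383--1423; arXiv:1105.3848.

\bibitem{M} S.~M\"uller, \emph{Homogenization of nonconvex integral functionals and cellular elastic materials}, Arch. Rational Mech. Anal. \textbf{99} (1987), 189--212.

\bibitem{R} B.~Rai\c{t}\u{a}, \emph{Potentials for $\A$-quasiconvexity}, Calc. Var. Partial Differential Equations \textbf{58} (2019), article 105; arXiv:1803.01040.

\end{thebibliography}

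\end{document}
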